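\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{enumitem,geometry,amsmath,amssymb,amsthm,hyperref}
\setlist[enumerate]{label={\rm(\roman*)}}

\title{Finitely generated groups of bounded automata:\\ commensurability and the membership problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for all finitely generated groups of bounded automata. Modulo a locally finite normal subgroup and up to finite index, such a group is built from a free abelian group and finitely many weakly regular branch groups whose proper quotients are virtually nilpotent. In the torsion case this quotient is commensurable with a direct product of just infinite regular branch groups. Using the same analysis, we solve the membership problem for every torsion group and every torsion-free group of bounded automata, and for the Hanoi towers group.

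We also show that a fractal group of bounded automata is virtually cyclic or weakly regular branch, and we determine which finitely generated groups of bounded automata are elementary amenable.
\end{abstract}

\section{Introduction}

Many of the best known groups acting on rooted trees are generated by bounded automata in the sense of Sidki \cite{Sidki}. Examples are the Grigorchuk group, the Gupta--Sidki and other GGS groups, the Basilica group, the Hanoi towers group on three pegs, and the iterated monodromy groups of post-critically finite polynomials. The bounded automata over a fixed alphabet define a group $\BB$. This group is amenable \cite{BKN} and its order and conjugacy problems are solvable \cite{BBSZ}.

The finitely generated subgroups of $\BB$ have so far been studied one family at a time. Grigorchuk and Wilson \cite{GW} showed that an infinite finitely generated subgroup of the Grigorchuk group is commensurable with the whole group, meaning that the two have isomorphic subgroups of finite index. For the Gupta--Sidki 3-group $G$, Garrido \cite{Garrido} showed that such a subgroup is commensurable with $G$ or $G\times G$. Both papers go on to solve the membership problem. Francoeur and Leemann \cite{FL} extended these results to all torsion GGS groups, and a finer description of the subgroups is given in \cite{FGLN}. All of this work rests on the subgroup induction property, which is verified by length estimates tailored to the group. A finitely generated branch group with that property must be torsion and just infinite \cite{FL}.

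Our first theorem applies to every finitely generated subgroup of $\BB$. It assumes no self-similarity, transitivity, branching or torsion. The terminology is recalled in Section~\ref{s:defs}.

\begin{thm}\label{t:structure}
Let $H\leq\BB$ be finitely generated. Then $H$ has a normal subgroup $\Lambda$, which embeds in a cartesian power of a finite group, such that some subgroup $H_0$ of finite index in $H/\Lambda$ satisfies
$$N_1\times\dots\times N_k\;\leq\; H_0\;\leq\; W_1\times\dots\times W_k\times\Z^r .$$
Here $k,r\geq0$, each $W_i$ is a finitely generated fractal weakly regular branch group whose proper quotients are virtually nilpotent, and $1\neq N_i\lhd W_i$.

If $H$ is a torsion group, then $H/\Lambda$ is commensurable with $W_1\times\dots\times W_k$ and each $W_i$ is a just infinite regular branch group.
\end{thm}

The subgroup $\Lambda$ is needed, because the lamplighter group $C_2\wr\Z$ is generated by a bounded automaton. For the particular groups treated in \cite{GW,Garrido,FL}, those papers say more, since they identify the factors. The point of Theorem~\ref{t:structure} is that a decomposition of this shape is forced by boundedness alone. In particular, so is branching.

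\begin{thm}\label{t:fractal}
Let $G\leq\BB$ be finitely generated and fractal. Then either $G$ is virtually cyclic, or $G$ is weakly regular branch and all its proper quotients are virtually nilpotent. If $G$ is a torsion group, then it is regular branch and just infinite.
\end{thm}

Such properties have usually been established by commutator calculations in the given group; see \cite{Francoeur} for the quotients of the Basilica group.

Our next result concerns the membership problem. Finiteness is decidable for groups of bounded automata, and so are many questions about orbits \cite{BW,Bartholdi}. Membership in stabilizers of rays is studied in \cite{ET0L}. For finitely generated subgroups, the solutions in \cite{GW,Garrido,FL} go through subgroup separability. That route is not available in general, since groups of bounded automata can have finitely generated proper subgroups which are dense in the profinite topology \cite{FG}.

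\begin{thm}\label{t:member}
There is a procedure whose input is a list of elements $g,h_1,\dots,h_k\in\BB$ and which, whenever it halts, correctly decides whether $g$ belongs to $H=\langle h_1,\dots,h_k\rangle$. It halts if $H$ is a torsion group, if $H$ is level-transitive, if $H$ has no infinite locally finite normal subgroup, or if $H$ lies in the Hanoi towers group.
\end{thm}

Thus the membership problem is solvable in every finitely generated subgroup of $\BB$ which is torsion or virtually torsion-free, for instance the Basilica group, and also in the Hanoi towers group. Moreover, in any level-transitive finitely generated subgroup of $\BB$ one can decide whether given elements generate the group: run the procedure, and at the same time look for a level on which they are intransitive. We do not settle the membership problem for the whole of $\BB$. The case left open is that in which $H$ has a vertex section resembling the lamplighter group (see Section~\ref{s:proofs}).

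Finally, Juschenko, Steinberg and Wesolek \cite{JSW} took up the problem of describing the elementary amenable groups of bounded automata, and solved it for three subclasses. We obtain the general answer.

\begin{thm}\label{t:EA}
For a finitely generated $H\leq\BB$ the following are equivalent: $H$ is elementary amenable; $H$ satisfies a law; $H$ is an extension of a locally finite group of finite exponent by a virtually abelian group.
\end{thm}

Section~\ref{s:defs} sets up the notation. In Section~\ref{s:normal} we prove an isoperimetric lemma, which takes the place of length reduction, and deduce that the deep sections of a normal subgroup are either locally finite or of finite index. The lemma uses the averaging argument of Coulhon and Saloff-Coste \cite{CSC}. It is close in spirit to the work of DeVos and Mohar \cite{DM} on small separations, and to \cite[Section~3]{MNZ}. In Section~\ref{s:key} we prove the key Theorem~\ref{t:key}, which says that the diagonal parts of a finitely generated subgroup are themselves self-similar. The way finitely many sections are turned into self-similarity there is analogous to Durand's use of derived sequences \cite{Durand}. The four theorems above are proved in Section~\ref{s:proofs}.

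\section{Definitions and preliminaries}\label{s:defs}

Let $X$ be a finite alphabet with at least two letters and let $X^*$ be the rooted tree of words over $X$. Automorphisms act on the left. The \emph{section} $g|_v$ of an automorphism $g$ is defined by $g(vw)=g(v)\,g|_v(w)$, so that $(gh)|_v=g|_{h(v)}h|_v$. The group $\BB$ consists of the automorphisms which have finitely many distinct sections and a bounded number of vertices with non-trivial section on each level. Its elements are given by finite automata, so products and sections are computable and equality is decidable.

We also need $\BB_m=\BB\wr\Sym(m)$, acting on the forest formed by $m$ copies of $X^*$. Sections of its elements lie in $\BB=\BB_1$. The infinite paths starting at roots are called \emph{rays}, and they form a compact space.

For $A\leq\BB_m$ and a vertex $v$, let $\St_A(v)$ be the stabilizer of $v$. The map $\varphi_v\colon g\mapsto g|_v$ is a homomorphism on $\St_A(v)$. Its image $A_v$ is the \emph{vertex section} of $A$ at $v$, and we write $\Fix_A(v)$ for its kernel. Note that $(A_v)_w=A_{vw}$.

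A group $G$ of automorphisms of $X^*$ is called \emph{fractal} if it is level-transitive, contains the sections of its elements, and satisfies $G_v=G$ for all $v$. Let $v*g$ denote the automorphism which acts as $g$ below $v$ and trivially elsewhere. A fractal group $G$ is \emph{weakly regular branch} if it has a normal subgroup $K\neq1$ with $x*K\leq K$ for all $x\in X$. It is \emph{regular branch} if $K$ can be chosen of finite index. Finite groups count as virtually cyclic.\\

\noindent\textbf{Notation.}
Throughout, $H$ is a subgroup of some $\BB_m$ with a finite symmetric generating set $S$, and we omit the subscript in $\St_H$ and $\Fix_H$. The finite set of all sections of elements of $S$ is denoted by $\Sigma$. A pair $(s,v)$ with $s\in S$ and $s|_v\neq1$ is \emph{active}, and $C\geq1$ is a bound for the number of active pairs on a level.\\

A \emph{block} for $H$ is a non-empty finite ordered set $U$ of vertices with two properties: any two translates of $U$ are equal or disjoint as sets, and no vertex of $HU$ is a proper descendant of another. An element stabilizing $U$ setwise acts on the $|U|$ subtrees rooted at $U$, and this defines a homomorphism $\varphi_U$ to $\BB_{|U|}$. For $A\leq H$ we write $\St_A(U)$ for the setwise stabilizer and put $A_U=\varphi_U(\St_A(U))$. A single vertex is a block.

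\begin{lem}\label{l:finite}
For each $k$ there are only finitely many groups $H_U$ with $U$ a block of size $k$.
\end{lem}

\begin{proof}
Consider the Schreier graph of $H$ on the orbit of the ordered tuple $U$. A vertex of the forest occurs in at most $k!$ of these tuples, and at most $k$ levels are involved. Hence at most $C'=k\cdot k!\,C$ directed edges carry a non-trivial tuple of sections. Choose a spanning tree. The group $\St(U)$ is generated by the Schreier generators of the pointwise stabilizer of $U$, together with elements read along paths in the tree. Each Schreier generator is read along two simple paths and one further edge. So $H_U$ is generated by elements whose coordinates are products of at most $2C'+1$ elements of $\Sigma$, and there are finitely many such elements.
\end{proof}

Call a vertex $v$ \emph{live} if $H_v$ is infinite, and call a ray live if all its vertices are. The parent of a live vertex is live, and so is at least one child. Let $Y=Y(H)$ be the closed set of live rays. It does not change on passing to a subgroup of finite index. We write $Y_v$ and $Y_U$ for the sets of live rays through a vertex $v$ or a block $U$.

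Every orbit of live vertices carries an active pair. The number of such orbits on level $n$ is therefore at most $C$. It does not decrease with $n$, so it is constant from some level $n_0$ on. Consequently $Y$ is a finite disjoint union of minimal closed invariant sets, which we call \emph{components}. If $v$ is live and has level at least $n_0$, then $Y_v$ lies in one component and $\St(v)$ acts minimally on $Y_v$.

Let $\Lambda(H)$ be the kernel of the action of $H$ on $Y$. An \emph{axis} is a live ray $vu^\omega=vuuu\cdots$, where $u$ is a non-empty word with $H_v=H_{vu}$. We then write $v_n=vu^n$ and call $L=H_v$ the \emph{group of the axis}. Thus $L_u=L$ and $H_{v_n}=L$ for all $n$.

\begin{lem}\label{l:basic}
\begin{enumerate}
\item $\Lambda(H)$ embeds in a cartesian power of a finite group. In particular, it is locally finite and of finite exponent.
\item Every live ray has an infinite orbit.
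\item Every component contains an axis $vu^\omega$ with $v$ as deep as we please.
\item The group $L$ of an axis has just one orbit of live vertices on each level.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{l:finite}, the finite vertex sections of $H$ have bounded order. So $\Lambda(H)$ induces a group of bounded order on the union of the subtrees at the non-live children of any live vertex. The same holds for the union of the trees whose roots are not live. This gives (i).

If a live ray had a finite orbit, then $Y(H_v)$ would be a single ray for deep $v$ on it. The finitely generated group $H_v=\Lambda(H_v)$ would then be finite. This gives (ii).

For (iii), Lemma~\ref{l:finite} provides two deep vertices $v$ and $vu$ with equal sections on any ray of the component.

For (iv), let $a_n$ be the number of live $L$-orbits on level $n|u|$. Exactly $a_n$ of those on level $(n+1)|u|$ lie below the orbit of $u$, so $a_{n+1}\geq a_n+a_1-1$. As $(a_n)$ is bounded, $a_1=1$, and then $a_{n+1}=a_n$ for all $n$.
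\end{proof}

A live ray is \emph{thin} if $H_v/\Lambda(H_v)$ is virtually cyclic for some vertex $v$ on it, and hence for all deeper ones. Otherwise it is \emph{thick}. All rays in a component have the same type.

A subgroup of $H$ is \emph{almost normal} if its normalizer has finite index. The subgroups $\Fix(v)$ are examples. The \emph{support} of an almost normal subgroup $A$ is
$$\supp A=\{\xi\in Y\mid A\xi\text{ is infinite}\}.$$

\begin{lem}\label{l:supp}
Let $A$ and $B$ be almost normal in $H$.
\begin{enumerate}
\item $\supp A$ is clopen in $Y$, and is a union of components if $A\lhd H$.
\item If $\xi\in Y\setminus\supp A$, then $A_v\leq\Lambda(H_v)$ for all deep enough $v$ on $\xi$. If $\supp A$ is empty, then $A\cap\Lambda(H)$ has finite index in $A$.
\item $\supp\langle A,B\rangle=\supp A\cup\supp B$.
\end{enumerate}
\end{lem}

\begin{proof}
The size of $Av$ depends only on the orbit of $v$ under the normalizer of $A$. So the size of $A\xi$ is constant on each component of the normalizer, which proves (i). If this size is finite and $v$ is deep on $\xi$, then $A\eta\to Av$ is a bijection for every $\eta\in Y_v$. Hence $\St_A(v)$ fixes $Y_v$ pointwise. This and compactness give (ii).

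For (iii), choose $H^0\lhd H$ of finite index normalizing $A$ and $B$, and put $E=(A\cap H^0)(B\cap H^0)$. Orbit sizes of the two factors are constant on $H^0$-orbits, so $\supp E=\supp A\cup\supp B$. Since $E$ contains $[A,H^0]$ and $[B,H^0]$, it is normal in $\langle A,B\rangle$, and the centre of $\langle A,B\rangle/E$ has finite index. This quotient is generated by two finite subgroups, so it is finite by Schur's theorem.
\end{proof}

\section{Normal subgroups}\label{s:normal}

We use the following theorem of Wilkie and van den Dries \cite{WvdD}: a finitely generated group which has at most $j$ elements of word length exactly $j$, for some $j\geq1$, is virtually cyclic. It matters that this condition does not involve the number of generators.

\begin{lem}\label{l:iso}
For every $r\geq0$ there is $k_0$ with the following property. Let $w$ be a vertex and $w^-$ its ancestor $r$ levels above. Suppose that $\St(w)\leq M\leq H$ with $|M:\St(w)|\geq k_0$, and that $\Fix(w^-)\leq N\lhd M$. Then $M/N$ is virtually cyclic.
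\end{lem}

\begin{proof}
Put $c=C|X|^r$ and $k_0=576c^2$. Write $k=|M:\St(w)|$ and $Q=M/N$.

In the Schreier graph on $Hw$, call a directed edge $(s,z)$ \emph{quiet} if $s|_{z^-}=1$. All but at most $c$ edges are quiet. For $z\in Hw$ choose $t_z\in H$ with $t_z(w)=z$, as follows: make an arbitrary choice at one vertex of each connected component of the graph of quiet edges, and extend it along quiet paths. Then $t_z|_{w^-}$ is constant on each of these components. Hence $t_{sz}^{-1}st_z\in\Fix(w^-)\leq N$ for every quiet edge $(s,z)$.

For a left coset $x\in H/N$, let $f(x)$ be the number of $z$ with $t_zN=x$. By the previous paragraph,
\begin{equation}\label{e:grad}
\sum_{s\in S}\ \sum_{x\in H/N}|f(sx)-f(x)|\leq2c .
\end{equation}
Let $(p_y)_{y\in H/M}$ be the transversal given by a spanning tree of the Schreier graph on $H/M$, with $p_M=1$. Define $f_y\colon Q\to\Z_{\geq0}$ by $f_y(q)=f(p_yq)$, and put $F=f_M$. Then $\|F\|_1=k$. The elements $a=p_{sy}^{-1}sp_y$ form a symmetric generating set of $M$, and $f(sp_yq)=f_{sy}(aq)$. So \eqref{e:grad} says that the numbers $\|f_{sy}(a\,\cdot)-f_y\|_1$, taken over all pairs $(s,y)$, add up to at most $2c$. On the edges of the spanning tree we have $a=1$, and therefore $\|f_y-F\|_1\leq2c$ for every $y$. It follows that
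$$\|F(a\,\cdot)-F\|_1\leq6c\quad\text{for every generator }a .$$

Let $\rho=\lfloor k/(6c)\rfloor$, so that $\rho\geq96c$ and $k\leq12c\rho$. If $x\in Q$ has length at most $\rho$, then $\|F(x\,\cdot)-F\|_1\leq k$. As $F$ takes non-negative integer values,
$$\sum_qF(xq)F(q)\geq\sum_q\min\{F(xq),F(q)\}\geq k/2 .$$
The sum of the left-hand side over all $x\in Q$ is $k^2$. So the ball of radius $\rho$ in $Q$ has at most $2k$ elements. Hence, for some $j$ with $\rho/2<j\leq\rho$, the number of elements of length $j$ is at most $4k/\rho\leq48c<j$. Thus $Q$ is virtually cyclic.
\end{proof}

The next result is the counterpart of Lemma~\ref{l:supp}(ii).

\begin{prop}\label{p:sections}
If $A$ is almost normal in $H$ and $\xi\in\supp A$, then $A_v$ has finite index in $H_v$ for all deep enough $v$ on $\xi$.
\end{prop}

\begin{proof}
We may assume that $A\lhd H$. The index $|H_v:A_v|$ then depends only on the orbit of $v$, and it does not increase along rays. So we may take $\xi$ to be an axis. Passing to the group of the axis, we may assume that $H=H_u$ and $\xi=u^\omega$.

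Put $P_n=\St(u^n)$, $A_n=A_{u^n}\lhd H$ and $d=|H:P_1|$. Then $|H:P_n|=d^n$ and $d\geq2$. Suppose that every $H/A_n$ is infinite.

Apply Lemma~\ref{l:iso} with $r=0$, $M=AP_n$ and $N=A\Fix(u^n)$. Here $M/N\cong H/A_n$, and $|M:P_n|=|Au^n|$ tends to infinity. So $H/A_n$ is virtually cyclic for large $n$. Replacing $A$ by some $A_n$, we may assume this for all $n\geq0$.

Let $E_n/A_n$ be the largest finite normal subgroup of $H/A_n$, so that $H/E_n$ is infinite cyclic or infinite dihedral. This subgroup consists of the elements of finite order whose centralizers have finite index. The map $\varphi_{u^j}$ induces an epimorphism $P_jA_n/A_n\to H/A_{n+j}$ of infinite virtually cyclic groups, and its kernel must be finite. Therefore
\begin{equation}\label{e:E}
P_j\cap E_n=\{h\in P_j\mid\varphi_{u^j}(h)\in E_{n+j}\}.
\end{equation}
Fix $j$ with $d^j\geq k_0$ and let $N_0$ be the normal closure of $\Fix(u^j)$ in $H$. Then $H/N_0$ is virtually cyclic by Lemma~\ref{l:iso}, and $N_0\leq E_n$ by \eqref{e:E}. So $E_n/N_0$ is the largest finite normal subgroup of $H/N_0$. In particular $E=E_n$ does not depend on $n$.

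Let $H/E$ act on the line with translation subgroup $\Z$, and let $\tau(h)$ be the translation length of $h\in H$. By \eqref{e:E}, $\varphi_u$ induces an isomorphism $P_1E/E\to H/E$. Writing $k=|H:P_1E|$, we obtain $\tau(\varphi_{u^n}(h))=\tau(h)/k^n$ for $h\in P_n$.

Choose $t\in H$ with $\tau(t)=1$; we may assume that $t\in S$. Consider a cycle of $t$ on $Hu^n$, of length $\ell$. Let $h$ be read along a simple path from $u^n$ to this cycle. The element $\varphi_{u^n}(h^{-1}t^\ell h)$ of $H$ has translation length $\ell/k^n$, and it is a product of at most $3C$ elements of $\Sigma$. So $\ell/k^n$ is bounded independently of $n$ and of the cycle. This element is also non-trivial, so the cycle carries an active pair, and there are at most $C$ cycles. Hence $d^n/k^n$ is bounded.

Since $k\leq d$, we get $k=d$, that is, $E\leq P_1$. Now \eqref{e:E} gives $\varphi_u(E)\leq E$, so $E$ fixes $u^\omega$. This is a contradiction, because $A\leq E$.
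\end{proof}

\begin{lem}\label{l:prime}
Let $A$ and $B$ be almost normal in $H$, and let $\xi\in\supp A$.
\begin{enumerate}
\item If $B\lhd A$ and $A/B$ is locally finite, then $\xi\in\supp B$.
\item If $\xi$ is thick, $B\lhd A$ and $A/B$ is virtually abelian, then $\xi\in\supp B$.
\item If $\xi$ is thick and $\xi\in\supp B$, then $\xi\in\supp(A\cap B)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be deep on $\xi$, so that $A_v$ has finite index in $H_v$. If (i) fails, then $B_v\leq\Lambda(H_v)$. So $H_v$ is locally finite, which is impossible.

We claim that $H_v/\Lambda(H_v)$ is not virtually abelian if $\xi$ is thick. Otherwise some subgroup of finite index in $H_v$ is a product of finitely many normal subgroups of the form $\langle t\rangle\Lambda(H_v)$. One of them has the tail of $\xi$ in its support, by Lemma~\ref{l:supp}(iii). Proposition~\ref{p:sections}, applied to this subgroup, shows that $\xi$ is thin.

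Part (ii) follows from the claim as in the first paragraph. For (iii), pass to subgroups of finite index so that $A$ and $B$ normalize each other. Then $(A\cap B)_v$ contains the derived subgroup of $A_v\cap B_v$, and $A_v\cap B_v$ has finite index in $H_v$. By the claim, $(A\cap B)_v\nleq\Lambda(H_v)$.
\end{proof}

The commutator argument in the next proof is familiar from the theory of subdirect products; compare \cite{BM}.

\begin{prop}\label{p:nilp}
If $A\lhd H$ and $\supp A=Y$, then $H/A$ is virtually nilpotent.
\end{prop}

\begin{proof}
By Proposition~\ref{p:sections} and compactness, there is a level $\{w_1,\dots,w_c\}$ such that each $A_{w_i}$ has finite index in $H_{w_i}$. Let $H^0$ be the pointwise stabilizer of this level. Put $A^0=A\cap H^0$ and $F_i=\Fix_{H^0}(w_i)$. These subgroups are normal in $H^0$ and each $A^0F_i$ has finite index. So $J=\bigcap_iA^0F_i$ has finite index in $H$, and
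$$\gamma_c(J)\leq A^0[F_1,\dots,F_c]\leq A^0(F_1\cap\dots\cap F_c)=A^0.\qedhere$$
\end{proof}

\section{Linked rays: a key theorem}\label{s:key}

A subgroup may act diagonally on several subtrees. To capture this, we say that two live rays are \emph{linked} if they lie in the supports of exactly the same almost normal subgroups. This is an $H$-invariant equivalence relation with closed classes. A set of thick rays is \emph{saturated} if it is a union of classes. A block $U$ is saturated if its vertices are live and $Y_U$ is a saturated set of thick rays.

\begin{lem}\label{l:link}
Let $\xi,\eta\in Y$.
\begin{enumerate}
\item $\xi$ and $\eta$ are linked if and only if $\xi\notin\supp\Fix(w)$ for every vertex $w$ on $\eta$.
\item If both rays pass through a block $U$, then they are linked for $H$ if and only if the corresponding rays are linked for $H_U$.
\item A thick ray is never linked to a thin one.
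\end{enumerate}
\end{lem}

\begin{proof}
The condition in (i) is necessary, since $\Fix(w)$ fixes $\eta$. Assume that it holds. Let $A$ be almost normal and let $w$ be deep on $\eta$. If $\eta\notin\supp A$, then $A_w$ is locally finite. So $\supp A=\supp\Fix_A(w)$ by Lemma~\ref{l:prime}(i), and $\xi\notin\supp A$. If $\eta\in\supp A$, then $\langle A,\Fix(w)\rangle$ has finite index by Proposition~\ref{p:sections}. So $\xi\in\supp A$ by Lemma~\ref{l:supp}(iii).

Part (ii) follows from (i), because $\varphi_U$ maps $\Fix_H(w)$ onto the corresponding subgroup of $H_U$ when $w$ lies below $U$.

If $\eta$ is thin and $w$ is deep on $\eta$, then the kernel of the action of $\St(w)$ on $Y_w$ has virtually cyclic quotient. Its support omits $\eta$, and contains every thick ray by Lemma~\ref{l:prime}(ii). This gives (iii).
\end{proof}

If $v$ lies on a thick ray and has level at least $n_0$, let $\widehat Y_v$ be the set of rays linked to some ray in $Y_v$.

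\begin{lem}\label{l:thick}
Let $\xi$ be a thick ray.
\begin{enumerate}
\item If $Z$ is a closed set of rays, none of them linked to $\xi$, then some almost normal subgroup fixes $Z$ pointwise and has $\xi$ in its support.
\item $\xi\in\widehat Y_v$ if and only if $\xi\notin\supp\Fix(v)$. In particular $\widehat Y_v$ is clopen in $Y$.
\item The class of $\xi$ contains no non-empty open subset of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\eta\in Z$ has a vertex $w$ with $\xi\in\supp\Fix(w)$. This is Lemma~\ref{l:link}(i) if $\eta$ is live; otherwise some $\Fix(w)$ has finite index. By compactness finitely many such vertices meet all rays of $Z$, and Lemma~\ref{l:prime}(iii) gives (i).

If $\xi\in\widehat Y_v$, then $\xi\notin\supp\Fix(v)$ by the definition of linking. The converse follows from (i), applied to the set of rays through $v$. This proves (ii).

If (iii) fails, then Lemma~\ref{l:link}(ii) gives a thick axis whose group $L=L_u$ has all its live rays linked. Then $\Fix_L(w)$ has empty support for every live $w$. By Lemma~\ref{l:supp}(iii), so does the normal closure of $\Fix_L(u^j)$. For large $j$ the quotient by this normal closure is virtually cyclic, by Lemma~\ref{l:iso}. This contradicts Lemma~\ref{l:prime}(ii).
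\end{proof}

We now introduce self-similarity for groups acting on forests. Let $L\leq\BB_m$ be finitely generated and infinite. A \emph{frame} of $L$ is a block $V$ of $m$ vertices, all of positive level, such that $L_V=L$ and every live ray passes through $LV$. By Lemma~\ref{l:basic}(iv), the group of an axis $vu^\omega$ has the frame $\{u\}$.\\

\noindent\textbf{Notation.}
Given a frame $V$ of $L$, let $V^0$ be the set of roots and let $V^{n+1}$ be the copy of $V$ in the forest below $V^n$. For $n\geq1$ the block $V^n$ is again a frame, and it is saturated if $V$ is. Let $\Xi$ be the set of live rays passing through every $V^n$; it has at most $m$ elements. Let $D$ be the normal closure in $L$ of the kernels of all the maps $\varphi_{V^n}\colon\St_L(V^n)\to L$. Since $\varphi_V$ maps each of these kernels onto the preceding one, $D_V\geq D$.

\begin{lem}\label{l:frame}
Let $V$ be a frame of $L$.
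\begin{enumerate}
\item $\Xi$ meets every component, and its rays are linked. Hence a normal subgroup of $L$ has support $\emptyset$ or $Y(L)$.
\item If $A$ is almost normal and $\Xi\subseteq\supp A$, then $A_{V^n}\geq D$ for all large $n$.
\item If the live rays of $L$ are thick, then $\supp D=Y(L)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Each component meets every $Y_{V^n}$, so it meets $\Xi$. If $w$ lies on a ray of $\Xi$, then $\Fix_L(w)$ stabilizes every $V^n$, and so preserves the finite set $\Xi$. Now apply Lemma~\ref{l:link}(i).

(ii) Choose $w$ on a ray of $\Xi$ with $|L_w:A_w|$ finite. Choose a subgroup $L^0$ of finite index which fixes $w$ and normalizes $A$. Put $A^0=A\cap L^0$ and $F=\Fix_{L^0}(w)$. These are normal in $L^0$, and $A^0F$ has finite index. The closed set $\supp F$ misses $\Xi$ by (i), so it misses $Y_{V^n}$ for some $n$. Then $F_{V^n}$ has empty support, and so is locally finite. The product $A^0_{V^n}F_{V^n}$ has finite index in $L$, so it is finitely generated. Its quotient by $A^0_{V^n}$ is therefore finite. Thus $A_{V^n}$ contains a normal subgroup $B$ of finite index in $L$.

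Put $B_j=B_{V^j}\lhd L$ and $P_i=\St_L(V^i)$, and let $F_i$ be the kernel of $\varphi_{V^i}$ on $P_i$. Then
$$|L:B_{j+i}|=|P_i:(B_j\cap P_i)F_i|\leq|P_i:B_j\cap P_i|\leq|L:B_j| .$$
For large $j$ equality holds for all $i$. This forces $F_i\leq B_j$ for all $i$, so $D\leq B_j\leq A_{V^{n+j}}$.

(iii) By Lemma~\ref{l:thick}(iii) some live ray $\xi$ is not linked to the rays of $\Xi$. Its class is closed, so it misses $Y_{V^n}$ for some $n$. Lemma~\ref{l:thick}(i), applied to the rays through $V^n$, gives $\xi\in\supp D$. Now use (i).
\end{proof}

To make an element act trivially outside a subtree of depth $n$, we have to impose one condition on each of $n$ levels. The next lemma shows that this can be done with a loss of only a bounded number of levels.

\begin{lem}\label{l:queue}
Let $V$ be a frame of $L$, and suppose that the live rays of $L$ are thick. Let $A\leq L$ be normalized by $\St_L(V)$, with $\Xi\subseteq\supp A$. Put
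$$A_j=\{h\in\St_L(V^j)\mid\varphi_{V^j}(h)\in A\},\qquad R_n=A_0\cap\dots\cap A_{n-1}.$$
Then there is $r\geq1$ such that $(R_n)_{V^{n+r}}\geq D$ for all $n$.
\end{lem}

\begin{proof}
Call a subgroup $B$ \emph{$j$-good} if it is normalized by $\St_L(V^j)$ and $B_{V^j}\geq D$. A $j$-good subgroup is $(j+1)$-good. By Lemma~\ref{l:frame}(ii) there is $e\geq1$ such that each $A_j$ is $(j+e)$-good.

By Lemmas~\ref{l:frame} and~\ref{l:prime}(ii), there is $a\geq1$ with $[D,D]_{V^a}\geq D$. The intersection of two $j$-good subgroups contains the commutator of their stabilizers of $V^j$, so it is $(j+a)$-good. Intersecting in pairs, we see that an intersection of at most $2^b$ subgroups which are $j$-good is $(j+ab)$-good.

Choose $b\geq1$ such that $c=ab$ is less than $2^b$. We claim that $R_{ic}$ is $(ic+c+e)$-good for all $i$. This is clear for $R_0=L$. If it holds for $i$, then $R_{ic+c}$ is the intersection of the $c+1$ subgroups $R_{ic},A_{ic},\dots,A_{ic+c-1}$, all of which are $(ic+c+e)$-good. So it is $(ic+2c+e)$-good, and the claim follows. We may take $r=2c+e$.
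\end{proof}

For $g\in\BB_m$, let $V*g$ be the map which acts as $g$ on the rays through $V$ and fixes all other rays.

\begin{prop}\label{p:branch}
If $V$ is a saturated frame of $L$, then there is $K\lhd L$ with $\supp K=Y(L)$ and $V*K\leq K$.
\end{prop}

\begin{proof}
Let $K_n=\{g\in L\mid V^n*g\in L\}$. Since $L_V=L$, these form a descending chain of normal subgroups. Their intersection $K$ satisfies $V*K\leq K$.

Let $A$ be the subgroup of $L$ fixing all rays which do not pass through $V$. As $V$ is saturated, Lemma~\ref{l:thick}(i) shows that Lemma~\ref{l:queue} applies to $A$. We have $R_n\leq V^n*K_n$, so $(K_n)_{V^r}\geq D$ for all $n$. In particular $\supp K_r=Y(L)$.

If $x\in\St_{K_n}(V^r)$ and $y\in K_r$, then $K_n$ contains $[x,V^r*y]=V^r*[\varphi_{V^r}(x),y]$. Hence $K_{n+r}\geq[D,K_r]$ for all $n$, and so $K\geq[D,K_r]$. This subgroup has support $Y(L)$, by parts (iii) and (ii) of Lemma~\ref{l:prime}.
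\end{proof}

\begin{thm}\label{t:key}
Let $\xi$ be a thick ray of $H$. Then the class of $\xi$ is finite. Moreover, there is a saturated block $U$, with vertices as deep as we please, such that $H_U$ has a saturated frame and $HY_U$ is the union of the components meeting the class of $\xi$.
\end{thm}

\begin{proof}
For $i\geq n_0$, consider the Boolean algebra of sets of thick rays generated by the $\widehat Y_w$ with $w$ on level $i$. These algebras are finite and $H$-invariant, and they increase with $i$. Let $\Delta_i$ be the atom containing $\xi$. It is clopen and saturated, and its translates are equal or disjoint. By Lemmas~\ref{l:thick}(ii) and~\ref{l:link}(i), the sets $\Delta_i$ decrease to the class of $\xi$. So for large $i$ they meet the same components as this class does.

Let $Y'$ be one of these components. Fix an axis $\zeta=vu^\omega$ in $Y'$, with $v$ of level at least $n_0$, and let $L$ be its group. Let $n=n(i)$ be least such that $\Delta_i\cap Y'$ is a union of sets $Y_w$ with $w\in Hv_n$, and let $U_i(Y')$ be the set of these $w$. By Lemma~\ref{l:thick}(iii), $n(i)\to\infty$.

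\medskip\noindent\textbf{Claim.} The size of $U_i(Y')$ is bounded.

\noindent\emph{Proof of claim.}
Apply Lemma~\ref{l:queue} to $L$, the frame $\{u\}$ and the pointwise stabilizer $A$ of $Y(L)\setminus\widehat Y_u$. Its hypotheses hold by Lemma~\ref{l:thick}. Write $R_t$ also for the preimage in $\St(v)$ of the subgroup defined there. By Lemma~\ref{l:link}(ii),
\begin{equation}\label{e:R1}
R_t\text{ fixes }Y_{v_j}\setminus\widehat Y_{v_{j+1}}\text{ pointwise, for }0\leq j<t .
\end{equation}
Some $D_{u^j}$ has finite index in $L$, so the closure of $Du^\omega$ is a neighbourhood of $u^\omega$ in $Y(L)$. Hence, after enlarging $r$, we have for all $t$ that
\begin{equation}\label{e:R2}
\text{the closure of }R_t\zeta\text{ contains }Y_{v_{t+r}} .
\end{equation}

Let $i$ be large. Let $\Delta$ be the translate of $\Delta_i$ containing $Y_{v_n}$, and let $M$ be its stabilizer in $H$. Then $\St(v_n)\leq M$ and $\Delta\cap Y'=MY_{v_n}$, so $|U_i(Y')|=|M:\St(v_n)|$. Also $\Delta\subseteq\widehat Y_{v_0}$, because $\Delta$ is an atom of an algebra containing $\widehat Y_{v_0}$.

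Put $t=n-r-1$ and suppose that $\Delta\nsubseteq\widehat Y_{v_t}$. Then $\Delta$ meets $\widehat Y_{v_j}\setminus\widehat Y_{v_{j+1}}$ for some $j<t$. Being saturated, it meets $Y_{v_j}\setminus\widehat Y_{v_{j+1}}$. By \eqref{e:R1}, $R_t$ fixes a point of $\Delta$, and so $R_t\leq M$. By \eqref{e:R2}, $Y_{v_{n-1}}\subseteq\Delta$. But then $\Delta\cap Y'=MY_{v_{n-1}}$, contrary to the choice of $n$.

Thus $\Delta\subseteq\widehat Y_{v_t}$, so the support of $\Fix(v_t)$ misses $\Delta$. The same holds for its finitely many $M$-conjugates, and hence for the subgroup $N\lhd M$ which they generate. By Lemma~\ref{l:prime}(ii), $M/N$ is not virtually cyclic. The distance from $v_t$ to $v_n$ does not depend on $i$, so Lemma~\ref{l:iso} bounds $|M:\St(v_n)|$. This proves the claim.

\medskip
For large $i$, let $U_i$ be the union of the sets $U_i(Y')$ over the components $Y'$ meeting the class of $\xi$, in any order. It is a saturated block with $Y_{U_i}=\Delta_i$. These blocks have bounded size and their levels tend to infinity, so the class of $\xi$ is finite.

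By Lemma~\ref{l:finite} there are $i<i'$, with $i$ as large as we please, such that $H_{U_i}=H_{U_{i'}}$ and every vertex of $U_{i'}$ is a proper descendant of a vertex of $U_i$. Put $U=U_i$, and let $V$ be $U_{i'}$ regarded as a set of vertices in the forest below $U$. Since $\St(U_{i'})\leq\St(U)$, the set $V$ is a block for $H_U$ with $(H_U)_V=H_U$. A live ray through $U$ passes through some translate $hU_{i'}$, and then $h\in\St(U)$. So $V$ is a frame of $H_U$. It is saturated by Lemma~\ref{l:link}(ii).
\end{proof}

\section{Proof of main theorems}\label{s:proofs}

We first describe the factors in Theorem~\ref{t:structure}.

\begin{prop}\label{p:W}
Let $L=L_u$ be the group of a thick axis. Then no two distinct live rays of $L$ are linked. The group $W=L/\Lambda(L)$ is a fractal weakly regular branch group, and its proper quotients are virtually nilpotent.
\end{prop}

\begin{proof}
Suppose that two distinct rays are linked. After translating, we may assume that for some $j$ exactly one of them passes through $w=u^j$. The set of rays in $Y_w$ which are linked to a ray outside $Y_w$ is then non-empty and $\St_L(w)$-invariant. It is closed by Lemma~\ref{l:thick}(ii), so it is all of $Y_w$. Thus $u^\omega$ is linked to a ray $\eta$ which avoids $w$. By Lemma~\ref{l:link}(ii), $u^\omega$ is linked to each of the distinct rays $w^n\eta$. This contradicts Theorem~\ref{t:key}.

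So the frame $\{u\}$ is saturated. Proposition~\ref{p:branch} gives $K\lhd L$ with $\supp K=Y(L)$ and $u*K\leq K$.

Let $t_1=1,t_2,\dots,t_d$ represent the left cosets of $\St_L(u)$. Define an action of $L$ on $\{1,\dots,d\}^*$ by letting $h$ send $i$ to $j$, with section $\varphi_u(t_j^{-1}ht_i)$, whenever $ht_i(u)=t_j(u)$. The stabilizer of $1^n$ is $\St_L(u^n)$, which has index $d^n$. So this action is isomorphic to the action on the tree formed by the orbits $Lu^n$, and its kernel is $\Lambda(L)$. It makes $W$ fractal, and weakly regular branch over the image of $K$.

Finally, let $A\lhd L$ with $A\nleq\Lambda(L)$. Then some $a\in A$ moves some $u^n$. The commutators of $a$ with the elements of $u^n*K$ show that $A_{u^n}\geq K$. So $\supp A=Y(L)$, and $L/A$ is virtually nilpotent by Proposition~\ref{p:nilp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fractal}]
All rays are live, so $\Lambda(G)=1$, and $G$ is the group of the axis $x^\omega$ for any $x\in X$. If this axis is thin, then $G$ is virtually cyclic. Otherwise Proposition~\ref{p:W} applies. Its proof gives $1\neq K\lhd G$ with $x*K\leq K$, and conjugation gives the same for every letter.

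If $G$ is a torsion group, then it is not virtually cyclic, being infinite. Its proper quotients, $G/K$ among them, are finitely generated virtually nilpotent torsion groups, so they are finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
Put $\Lambda=\Lambda(H)$. Choose an axis $vu^\omega$ in each component, with $v$ of level at least $n_0$. Call a vertex \emph{standard} if it is a translate of some $v_n$ on one of these axes. Every clopen subset of $Y$ is a finite disjoint union of sets $Y_w$ with $w$ standard.

Write the set of thick rays as $Y_{z_1}\sqcup\dots\sqcup Y_{z_l}$ with each $z_i$ standard. By Proposition~\ref{p:W}, each $Y_{z_i}$ meets each class at most once. So the clopen set
$$Z=\bigcup_i\Bigl(Y_{z_i}\setminus\bigcup_{j<i}\widehat Y_{z_j}\Bigr)$$
meets each class of thick rays exactly once. Write $Z=Y_{w_1}\sqcup\dots\sqcup Y_{w_k}$, and write the set of thin rays as $Y_{w_{k+1}}\sqcup\dots\sqcup Y_{w_{k+r}}$, with all $w_i$ standard. Put $W_i=H_{w_i}/\Lambda(H_{w_i})$. For $i\leq k$ this group is as in Proposition~\ref{p:W}, and for $i>k$ it is infinite and virtually cyclic.

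The subgroup $H^0=\bigcap_i\St(w_i)$ has finite index and maps to $\prod_iW_i$. The kernel contains $\Lambda$. It fixes a ray in every class, so its support is empty, and therefore $\Lambda$ has finite index in it. The group $H/\Lambda$ acts faithfully on the live vertices, so it is residually finite. Hence some subgroup $H_0$ of finite index in $H^0/\Lambda$ embeds in $\prod_iW_i$. Shrinking $H_0$, we may replace each $W_i$ with $i>k$ by $\Z$.

Fix $i\leq k$. Let $A\leq H$ consist of the elements which map into $H_0$ and fix $Y_{w_j}$ pointwise for all $j\neq i$. This subgroup is almost normal, and its support contains $Y_{w_i}$ by Lemma~\ref{l:thick}(i). So $A_{w_i}$ is almost normal in $H_{w_i}$ and has full support. By Lemma~\ref{l:prime}(iii), so does the intersection of its conjugates. The image of this intersection in $W_i$ is the required subgroup $N_i$.

Suppose that $H$ is a torsion group. Then so is each $W_i$. Hence $r=0$ and all proper quotients of the $W_i$ are finite, and the last assertion follows.
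\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:EA}]
The third condition implies the other two, and it holds if $k=0$ in Theorem~\ref{t:structure}. If $k>0$, then a subgroup of $H$ maps onto a group $W=L/\Lambda(L)$ as in Proposition~\ref{p:W}. Weakly branch groups satisfy no law \cite{Abert}, so it remains to show that $W$ is not elementary amenable.

We use Chou's classes $EG_\alpha$ \cite{Chou}, as in \cite{JSW}. The class $EG_0$ consists of the finite and the abelian groups. The class $EG_{\alpha+1}$ is obtained from $EG_\alpha$ by one extension or directed union, and unions are taken at limit ordinals. Each class is closed under subgroups and quotients, and every elementary amenable group lies in one of them.

Suppose that $\alpha$ is least such that $EG_\alpha$ contains a subgroup $J$ of finite index in $W$. As $J$ is finitely generated and not virtually abelian, $\alpha$ is a successor and there is $B\lhd J$ with $B,J/B\in EG_{\alpha-1}$. If $B$ is finite, then $J/B$ contains a copy of a subgroup of finite index in $W$, by residual finiteness. If $B$ is infinite, then its preimage in $L$ has non-empty support. By Proposition~\ref{p:sections}, a subgroup of $B$ then maps onto a subgroup of finite index in $W$. Both cases contradict the choice of $\alpha$.
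\end{proof}

We now turn to the membership problem. Call $H$ \emph{tame} if the group $L$ of every thin axis is virtually cyclic, that is, if $\Lambda(L)$ is finite. The procedure of Theorem~\ref{t:member} will halt whenever $H$ is tame.

For an example which is not tame, take $X=\{0,1,2,3\}$. Let $t$ swap the letters $0,1$ with $t|_1=t$, let $b$ swap $2,3$ with $b|_0=b$, and let all their other first level sections be trivial. Then $\langle t,b\rangle\cong C_2\wr\Z$ is the group of the thin axis $0^\omega$.

\begin{lem}\label{l:tame}
The group $H$ is tame in each of the four cases listed in Theorem~\ref{t:member}.
\end{lem}

\begin{proof}
A torsion group has no thin rays. Otherwise let $\xi$ be a thin axis, with group $L$.

In the second and third cases $\Lambda(H)$ is finite. By Lemma~\ref{l:link} and compactness, there is a level such that $\xi\in\supp\Fix(w_i)$ for all the vertices $w_1,\dots,w_c$ of this level which lie on thick rays. Choose $H^0$ of finite index in $H$ which fixes this level and acts on the thin rays as an abelian group. Then
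$$[H^0,H^0,\Fix_{H^0}(w_1),\dots,\Fix_{H^0}(w_c)]\leq\Lambda(H).$$
By Proposition~\ref{p:sections}, the sections of all these terms at a deep vertex $v_n$ of $\xi$ contain a common subgroup $J$ of finite index in $L$. So $\gamma_{c+2}(J)$ is finite. Hence $L$ is virtually polycyclic, and its locally finite subgroup $\Lambda(L)$ is finite.

The Hanoi towers group is generated by involutions $a_0,a_1,a_2$ on $\{0,1,2\}^*$, where $a_i$ replaces the first letter different from $i$ by the remaining letter. Each $a_i$ fixes only one ray. The first level sections of $a_ia_j$ lie in $\{1,a_0,a_1,a_2\}$, and therefore so do all deep sections of any element. Now $L$ is a subgroup of this group, and a section of $\lambda\in\Lambda(L)$ at a live vertex fixes infinitely many rays. So $\lambda$ has trivial sections at all live vertices of some level. For a given level, the elements of $\Lambda(L)$ with this property form a finite normal subgroup of $L$. Since $L/\Lambda(L)$ is finitely presented, $\Lambda(L)$ is the normal closure of a finite set. Hence it is finite.
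\end{proof}

A \emph{decomposition} of $H\leq\BB_m$ is a list of blocks $U_1,\dots,U_l$ with two properties: no ray passes through $HU_j$ for two values of $j$, and $H$ induces a finite group $Q$ on the rays which pass through no $HU_j$. The second property says that every live ray passes through some $HU_j$. In particular, a frame is a decomposition with $l=1$. Let $d_j=|H:\St(U_j)|$ and fix left coset representatives for $\St(U_j)$, including $1$.

Call $g\in\BB_m$ \emph{admissible} if it permutes the translates of each $U_j$ and acts on the remaining rays as an element of $Q$. Its \emph{children} are then the elements $\varphi_{U_j}(t'^{-1}gt)$, where $t,t'$ are representatives with $gtU_j=t'U_j$ as sets. Recording the element of $Q$, the permutations and the children gives an injective homomorphism $\psi$ on the group of admissible elements. All elements of $H$ are admissible, and
$$\psi(H)\leq Q\times\prod_j\bigl(H_{U_j}\wr\Sym(d_j)\bigr).$$
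For a frame of $L$ we can go on taking children for as long as they are admissible. We call the resulting elements \emph{descendants}.

\begin{lem}\label{l:contract}
Let $V$ be a frame of $L\leq\BB_m$.
\begin{enumerate}
\item Every $g\in\BB_m$ has finitely many descendants.
\item $L$ has a finite symmetric generating set $\NN\ni1$, closed under taking children, such that for some $k$ all $k$th generation descendants of elements of $\NN^2$ lie in $\NN$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Gamma\leq\BB$ be generated by all sections of $g$ and of the generators of $L$. Self-similar groups generated by bounded automata are contracting \cite{BN,Nek}. That is, there are $k$ and $c$ such that the word length in $\Gamma$ satisfies $\ell(\gamma|_v)\leq\ell(\gamma)/2+c$ whenever $|v|\geq k$. Extend $\ell$ to $\Gamma\wr\Sym(m)$ by taking the maximum over the coordinates.

Since $L_V=L$, a $k$th generation descendant of $x\in\Gamma\wr\Sym(m)$ has the form $\varphi_{V^k}(t'^{-1}xt)$, with $t,t'$ in a fixed finite subset of $L$. Its length is therefore at most $\ell(x)/2+c'$ for a constant $c'$. So there is a finite set $\NN_0$, independent of $x$, which contains all descendants of $x$ from some generation on. This proves (i).

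For (ii), take a finite symmetric generating set of $L$ containing $1$ and $\NN_0\cap L$, and add all descendants of its elements.
\end{proof}

Given any set $\NN$ as in (ii), let $\widetilde L$ be the group generated by $\NN$ subject to the relations of length at most $3$ which hold in $L$. This is the standard finitely presented cover of a contracting group \cite{Nek}. The map $\psi$ lifts to a homomorphism $\widetilde\psi\colon\widetilde L\to Q\times(\widetilde L\wr\Sym(d))$. In $\widetilde L$, an element of length $\ell$ has $k$th generation descendants of length at most $\lceil\ell/2\rceil$. So the descendants of any element of $\widetilde L$, or of $L$, lie in $\NN$ from some generation on.

We need two facts about virtually polycyclic groups. All their subgroups are closed in the profinite topology \cite{Malcev}. Also, there are uniform algorithms which decide membership in a finitely generated subgroup and compute a finite presentation for it \cite{BCRS}.

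Let $\theta$ be an epimorphism from $\widetilde L$ to a virtually polycyclic group $\Pi$. Call $\theta$ \emph{certified} if it kills every $x$ for which $\widetilde\psi(x)$ has trivial image in $Q\times(\Pi\wr\Sym(d))$. This can be checked by computing a presentation of the image of $\widetilde L$ in the latter group. So the certified epimorphisms can be enumerated.

\begin{lem}\label{l:cert}
Every certified epimorphism factors through $L$. If $V$ is saturated or $L$ is virtually cyclic, then every epimorphism from $L$ to a finite group factors through a certified one.
\end{lem}

\begin{proof}
Let $x\in\widetilde L$ be trivial in $L$. All its descendants are trivial in $L$. Those of some generation lie in $\NN$, and so are trivial in $\widetilde L$. Going back one generation at a time, we find that a certified epimorphism kills $x$.

Suppose that $K\lhd L$, that $V*K\leq K$ and that $L/K$ is virtually polycyclic. An element of $L$ whose image under $\psi$ lies in $1\times K^d$ is a product of conjugates of elements of $V*K$. So it lies in $K$, and $\widetilde L\to L/K$ is certified. If $L$ is virtually cyclic, we may take $K=1$.

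If $V$ is saturated, take $K$ from Proposition~\ref{p:branch}. Given $N\lhd L$ of finite index, let $K_N$ be the intersection of the kernels of all homomorphisms $K\to L/N$. Then $K_N\lhd L$ and $K_N\leq N$. Also $V*K_N\leq K_N$, since $x\mapsto V*x$ is an endomorphism of $K$. The group $K/K_N$ is locally finite, so $\supp K_N=Y(L)$ by Lemma~\ref{l:prime}(i). By Proposition~\ref{p:nilp}, $L/K_N$ is virtually nilpotent. Hence $\widetilde L\to L/K_N$ is certified.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:member}]
A \emph{system} for $H$ consists of a decomposition $U_1,\dots,U_l$ of $H$, a frame $V_j$ of each $L_j=H_{U_j}$, and sets $\NN_j\subseteq L_j$ as in Lemma~\ref{l:contract}(ii). Here we allow $L_j$ to be finite, which affects nothing below. Systems can be enumerated. Indeed, being a block is decidable, and generators of $H_U$ are computable. The equalities $(L_j)_{V_j}=L_j$, the finiteness of the groups $Q$ and the conditions on $\NN_j$ can each be confirmed by a finite calculation when they hold.

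Fix a system. We form descendants of $g$ by using first the decomposition and then the frames, so that each descendant is attached to an index $j$. Iterating the maps $\psi$ for $n$ generations gives an injective homomorphism $\psi_n$, defined on the elements for which no inadmissible element occurs on the way. It maps $H$ into an iterated wreath product $\Gamma_n$. This is a finite extension of a direct product of copies of the groups $L_j$, with one coordinate for each descendant of generation $n$.

The procedure enumerates the elements of $H$, and answers `yes' if it finds $g$. In parallel it runs through all systems, and answers `no' if one of the following occurs.
\begin{enumerate}[label={\rm(\alph*)}]
\item The element $g$ or one of its descendants is not admissible.
\item A descendant with index $j$ lies outside $\NN_j$ and is a descendant of itself.
\item All descendants of some generation $n$ lie in the sets $\NN_j$, and there are certified epimorphisms $L_j\to\Pi_j$ with the following property. In the virtually polycyclic quotient of $\Gamma_n$ obtained by replacing each $L_j$ by $\Pi_j$, the image of $\psi_n(g)$ is not in the image of $\psi_n(H)$.
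\end{enumerate}
If $g\in H$, then all its descendants lie in the groups $L_j$, and none of these can occur. So any answer given is correct.

Now suppose that $H$ is tame and $g\notin H$. By repeated use of Theorem~\ref{t:key}, choose deep saturated blocks $U_j$ such that each $H_{U_j}$ has a saturated frame and the sets $HY_{U_j}$ partition the thick rays. For each thin component add a block $\{v\}$, where $vu^\omega$ is an axis in it and $v$ is deep. Its section is virtually cyclic and has the frame $\{u\}$. With Lemma~\ref{l:contract}(ii), this gives a system.

Assume that neither (a) nor (b) occurs for this system. As $g$ has finitely many descendants, every long chain of them contains a repetition. So all descendants of some generation $n$ lie in the sets $\NN_j$. Hence $\psi_n(g)\in\Gamma_n\setminus\psi_n(H)$.

Let $U_j$ be one of the saturated blocks. The coordinates of $\Gamma_n$ with index $j$ correspond to the translates of a saturated block $U'$ with $H_{U'}=L_j$. Let $A$ be the subgroup of $H$ fixing all rays which do not pass through $U'$. Then $A_{U'}$ is normal in $L_j$, and it has full support by Lemma~\ref{l:thick}(i). So $L_j/A_{U'}$ is virtually nilpotent by Proposition~\ref{p:nilp}. Conjugating $A$ by elements of $H$, we see that $\psi_n(H)$ contains the copy of $A_{U'}$ in each coordinate with index $j$.

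The remaining coordinates are virtually cyclic. Therefore $\psi_n(H)$ contains a normal subgroup of $\Gamma_n$ with virtually polycyclic quotient, and so it is closed in the profinite topology of $\Gamma_n$. Choose $N\lhd\Gamma_n$ of finite index with $\psi_n(g)\notin\psi_n(H)N$. For each $j$ there is a normal subgroup of finite index in $L_j$ whose copies in all coordinates with index $j$ lie in $N$. By Lemma~\ref{l:cert}, it contains the kernel of a certified epimorphism. So (c) occurs and the procedure halts. Lemma~\ref{l:tame} completes the proof.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Abert} M.~Ab\'ert. Group laws and free subgroups in topological groups. \emph{Bull. London Math. Soc.} 37 (2005), 525--534.

\bibitem{Bartholdi} L.~Bartholdi. Automatic actions I. Bounded automata and orbits. arXiv:2606.08101.

\bibitem{BKN} L.~Bartholdi, V.~Kaimanovich and V.~Nekrashevych. On amenability of automata groups. \emph{Duke Math. J.} 154 (2010), 575--598.

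\bibitem{BCRS} G.~Baumslag, F.~Cannonito, D.~Robinson and D.~Segal. The algorithmic theory of polycyclic-by-finite groups. \emph{J. Algebra} 142 (1991), 118--149.

\bibitem{ET0L} A.~Bishop, D.~D'Angeli, F.~Matucci, T.~Nagnibeda, D.~Perego and E.~Rodaro. On the ET0L subgroup membership problem in bounded automata groups. \emph{J. London Math. Soc.} (2026); arXiv:2412.08433.

\bibitem{BBSZ} I.~Bondarenko, N.~Bondarenko, S.~Sidki and F.~Zapata. On the conjugacy problem for finite-state automorphisms of regular rooted trees. \emph{Groups Geom. Dyn.} 7 (2013), 323--355.

\bibitem{BN} I.~Bondarenko and V.~Nekrashevych. Post-critically finite self-similar groups. \emph{Algebra Discrete Math.} (2003), no.~4, 21--32.

\bibitem{BW} I.~Bondarenko and J.~Ph.~W\"achter. On orbits and the finiteness of bounded automaton groups. arXiv:1912.06897.

\bibitem{BM} M.~Bridson and C.~F.~Miller III. Structure and finiteness properties of subdirect products of groups. \emph{Proc. London Math. Soc.} 98 (2009), 631--651.

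\bibitem{Chou} C.~Chou. Elementary amenable groups. \emph{Illinois J. Math.} 24 (1980), 396--407.

\bibitem{CSC} T.~Coulhon and L.~Saloff-Coste. Isop\'erim\'etrie pour les groupes et les vari\'et\'es. \emph{Rev. Mat. Iberoamericana} 9 (1993), 293--314.

\bibitem{DM} M.~DeVos and B.~Mohar. Small separations in vertex transitive graphs. \emph{Electron. Notes Discrete Math.} 24 (2006), 165--172.

\bibitem{Durand} F.~Durand. A characterization of substitutive sequences using return words. \emph{Discrete Math.} 179 (1998), 89--101.

\bibitem{Francoeur} D.~Francoeur. On maximal subgroups of infinite index in branch and weakly branch groups. \emph{J. Algebra} 560 (2020), 818--851.

\bibitem{FG} D.~Francoeur and A.~Garrido. Maximal subgroups of groups of intermediate growth. \emph{Adv. Math.} 340 (2018), 1067--1107.

\bibitem{FGLN} D.~Francoeur, R.~Grigorchuk, P.-H.~Leemann and T.~Nagnibeda. On the structure of finitely generated subgroups of branch groups. arXiv:2402.15496.

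\bibitem{FL} D.~Francoeur and P.-H.~Leemann. Subgroup induction property for branch groups. arXiv:2011.13310.

\bibitem{Garrido} A.~Garrido. Abstract commensurability and the Gupta--Sidki group. \emph{Groups Geom. Dyn.} 10 (2016), 523--543.

\bibitem{GW} R.~Grigorchuk and J.~S.~Wilson. A structural property concerning abstract commensurability of subgroups. \emph{J. London Math. Soc.} 68 (2003), 671--682.

\bibitem{JSW} K.~Juschenko, B.~Steinberg and P.~Wesolek. On elementary amenable bounded automata groups. arXiv:1712.08418.

\bibitem{Malcev} A.~I.~Mal'cev. On homomorphisms onto finite groups. \emph{Ivanov. Gos. Ped. Inst. Uchen. Zap.} 18 (1958), 49--60.

\bibitem{MNZ} N.~Matte Bon, V.~Nekrashevych and T.~Zheng. Commensurating actions and self-similar groups. arXiv:2607.13776.

\bibitem{Nek} V.~Nekrashevych. \emph{Self-similar groups}. Mathematical Surveys and Monographs 117, Amer. Math. Soc., 2005.

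\bibitem{Sidki} S.~Sidki. Automorphisms of one-rooted trees: growth, circuit structure, and acyclicity. \emph{J. Math. Sci. (New York)} 100 (2000), 1925--1943.

\bibitem{WvdD} A.~J.~Wilkie and L.~van den Dries. An effective bound for groups of linear growth. \emph{Arch. Math. (Basel)} 42 (1984), 391--396.

\end{thebibliography}

\end{document}
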